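\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\bf \Large Skinny fields from the fat graviton to all orders}

\vspace*{0.3cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The double copy of two perturbative Yang-Mills solutions is a two-index field, the fat graviton. It differs from the metric, two-form and dilaton of ${\cal N}=0$ supergravity by a field redefinition and a gauge transformation. Outside special sectors, these have been found only at low orders. We obtain the map in closed form, to all orders and in any dimension, for vacuum solutions built from waves with generic momenta and arbitrary polarisations. In an axial gauge, the metric and two-form follow from one explicit series in the fat graviton, and the dilaton from a determinant. To derive this, we show that a Yang-Mills solution determines a null subalgebra of a Lie algebra whose invariant form is the KLT kernel. Two such subalgebras define a spacetime, and its field equations follow from the Yang-Mills equations with no input from scattering amplitudes. As checks, we recover exact plane waves, and the Janis-Newman-Winicour metric through third order.
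\end{abstract}

\section{Introduction}
\label{sec:intro}

Perturbation theory is much simpler for gauge fields than for gravity. The Yang-Mills equations are cubic in the field, whereas the Einstein equations, expanded in the metric perturbation, acquire new vertices at every order. Nevertheless, the tree amplitudes of the first theory determine those of the second. This is the content of the Kawai-Lewellen-Tye (KLT) relations~\cite{KLT}, and of the {\it double copy} of Bern, Carrasco and Johansson (BCJ)~\cite{BCJ1,BCJ2,BDHK}. It is natural to ask whether gauge theory also determines the spacetime metric.

For special geometries, such as those of Kerr-Schild type, an exact correspondence is known~\cite{MOW}. A general perturbative scheme was proposed by Luna, Monteiro, Nicholson, Ochirov, O'Connell, Westerberg and White~\cite{Luna}. They squared the numerators of a Yang-Mills solution to obtain a field $H_{\mu\nu}$, the {\it fat graviton}. The metric, two-form and dilaton, or {\it skinny fields}, are related to $H_{\mu\nu}$ by a {\it transformation function}, which combines a gauge transformation with a field redefinition. In ref.~\cite{Luna} this function was found at quadratic order, for vanishing two-form, by solving the gravitational equations and comparing. Each further order would thus require the gravity calculation that the double copy was meant to replace.

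Later work has approached this problem from several directions. KLT relations for off-shell currents were studied in refs.~\cite{MS,CKL}. They hold up to gauge and field-redefinition terms, which have been worked out at low multiplicity. All-order results exist in the self-dual sector~\cite{MO,SD} and for the static point charge~\cite{KLMNP}. At the level of actions, double field theory has been derived from Yang-Mills theory at cubic and quartic order~\cite{DHP,BDH,BCDH}, and the underlying homotopy algebra has been constructed to all orders for self-dual fields~\cite{BCHK}. There are also double-copied theories with auxiliary fields that reproduce all gravitational tree amplitudes~\cite{BDHK,BJKMSW}, now available in closed form~\cite{Mansfield}. Very recently, ref.~\cite{Twists} announced an all-order equivalence between a double copy of ten-dimensional super Yang-Mills theory and type IIB supergravity, using the equality of their tree amplitudes. To our knowledge, none of these works gives the metric of a general solution as an explicit function of the fat graviton at all orders.

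In this paper we find that function. Take both Yang-Mills fields in the axial gauge $v\cdot A=0$, where $v$ is a constant vector. Decompose their fat graviton into modes, $H=\sum_P H_P$, with $v\cdot\partial\,H_P=\omega_P H_P$, and regard two-index tensors as matrices using $\eta_{\mu\nu}$. We will show that the string-frame metric $g$, two-form $B$ and dilaton $\Phi$ are
\begin{equation}
g+B=(1+m)(1-m)^{-1},\qquad\quad \sqrt{-g}\,e^{-2\Phi}=\Delta,
\label{main}
\end{equation}
where
\begin{align}
m&=\sum_{n\geq0}(-1)^n\sum_{P_1,\ldots,P_{2n+1}}
\left[\prod_{j=1}^{n}\frac{\omega_{2j-1}\,\omega_{2j+1}}{(\omega_{2j-1}+\omega_{2j})(\omega_{2j}+\omega_{2j+1})}\right]
H_{P_1}H_{P_2}^TH_{P_3}\cdots H_{P_{2n}}^TH_{P_{2n+1}},
\label{mainm}\\
\log\Delta&=-\sum_{n\geq1}\frac1n\sum_{P_1,\ldots,P_{2n}}
\left[\prod_{j=1}^{2n}\frac{\omega_j}{\omega_j+\omega_{j+1}}\right]
\tr\left(H_{P_1}H_{P_2}^T\cdots H_{P_{2n-1}}H_{P_{2n}}^T\right).
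\label{mainDelta}
\end{align}
Here $\omega_j\equiv\omega_{P_j}$, and $\omega_{2n+1}\equiv\omega_1$ in eq.~\eqref{mainDelta}. These fields solve the equations of ${\cal N}=0$ supergravity to all orders, in any dimension $D>2$. Conversely, every perturbative vacuum solution with generic momenta takes this form, up to a gauge transformation. We also give a version of the map for an arbitrary Yang-Mills gauge, including the Lorenz gauge of ref.~\cite{Luna}.

The derivation uses two existing ideas. One is that the KLT kernel is a natural bilinear form on a Lie algebra~\cite{FMM}, of the type known as a Shapovalov form (see ref.~\cite{FVW} and references therein). The other is that string backgrounds arise from gauging a pair of null subgroups in a Wess-Zumino-Witten model~\cite{KT}; see ref.~\cite{SV} for related reductions of the supergravity equations. The new step, which connects them, is that every perturbative Yang-Mills solution defines a null subalgebra.

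The paper is organised as follows. Section~\ref{sec:review} reviews perturbative solutions and the fat graviton. In section~\ref{sec:null} we construct the null subalgebra, and in section~\ref{sec:geometry} we show that two such subalgebras give a supergravity solution. In section~\ref{sec:skinny} we evaluate this solution, obtaining eqs.~(\ref{main}--\ref{mainDelta}), and test it in two examples. Section~\ref{sec:discuss} discusses the scope of the result.

\section{Review of the perturbative double copy}
\label{sec:review}

\subsection{Perturbative solutions of ${\cal N}=0$ supergravity}
\label{sec:sugra}

Writing $T=dB$, the string-frame field equations are
\begin{gather}
R_{\mu\nu}-\tfrac14T_{\mu\rho\sigma}T_\nu{}^{\rho\sigma}+2\nabla_\mu\nabla_\nu\Phi=0,\qquad\quad
\nabla^\rho\left(e^{-2\Phi}T_{\rho\mu\nu}\right)=0,
\label{eom}\\
R+4\nabla^2\Phi-4(\partial\Phi)^2-\tfrac1{12}T^2=0.
\label{eomPhi}
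\end{gather}
We will use two standard facts. Firstly, eqs.~\eqref{eom} imply that the left-hand side of eq.~\eqref{eomPhi} is constant~\cite{CFMP}. Secondly, the metric connection $\nabla^+=\nabla+\frac12T$, which has torsion $T$, has Ricci tensor $R^+_{\mu\nu}=R_{\mu\nu}-\frac14T_{\mu\rho\sigma}T_\nu{}^{\rho\sigma}+\frac12\nabla^\rho T_{\rho\mu\nu}$. Hence eqs.~\eqref{eom} are the symmetric and antisymmetric parts of
\begin{equation}
R^+_{\mu\nu}+2\nabla^+_\mu\partial_\nu\Phi=0.
\label{eomplus}
\end{equation}
The Einstein-frame metric is $e^{-4\Phi/(D-2)}g_{\mu\nu}$. The gothic graviton and the scalar of ref.~\cite{Luna} are given by
\begin{equation}
\eta^{\mu\nu}-\kappa\,\h^{\mu\nu}=\sqrt{-g}\,e^{-2\Phi}g^{\mu\nu},\qquad\quad \kappa\,\phi=4\Phi,
\label{dictionary}
\end{equation}
with $\kappa^2=32\pi G$. The two-form and fat graviton of that paper are $B/\kappa$ and $2H/\kappa$ in our notation.

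We describe perturbative solutions by {\it perturbiners}~\cite{BG,RS}. Choose any number $N$ of complex null momenta $k_i$, and write plane waves as $e^{k_i\cdot x}$. For a non-empty set $P\subset\{1,\ldots,N\}$, let $k_P=\sum_{i\in P}k_i$. Throughout, we assume that the momenta are {\it generic}:
\begin{equation}
s_P\equiv\tfrac12k_P^2\neq0\quad\text{for }|P|\geq2,\qquad\quad
\omega_P\equiv v\cdot k_P\neq0\quad\text{for all }P.
\label{generic}
\end{equation}
The vector $v$ may be timelike, spacelike or null. A subscript $v$ will denote contraction with it.

Let $\tau_i$ be the wave $e^{k_i\cdot x}$ times a formal amplitude, with $\tau_i^2=0$, and let $\tau_P=\prod_{i\in P}\tau_i$. A perturbiner is a solution that is polynomial in the $\tau_i$, and reduces to $g=\eta$, $B=\Phi=0$ when they vanish. The coefficient of $\tau_P$ is the momentum-space kernel at order $|P|$ in perturbation theory. Since $N$ is arbitrary, this covers all orders.

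Diffeomorphisms and two-form gauge transformations shift the coefficient $e_{\mu\nu}$ of $\tau_P$ in $g+B$ by $k_{P\mu}\xi_\nu+\tilde\xi_\mu k_{P\nu}$. As $\omega_P\neq0$, we can impose order by order the {\it synchronous gauge} $v^\mu e_{\mu\nu}=0=e_{\mu\nu}v^\nu$. For a mode of momentum $k$, the linearisation of eq.~\eqref{eomplus} is
\begin{equation}
k^2e_{\mu\nu}-k_\mu k^\rho e_{\rho\nu}-k_\nu k^\rho e_{\mu\rho}+2k_\mu k_\nu\,\delta=0,
\label{linear}
\end{equation}
where $\delta$ is the variation of $\log(\sqrt{-g}\,e^{-2\Phi})$. In synchronous gauge, contraction with $v^\mu v^\nu$ gives $\delta=0$. Contraction with a single $v$ then shows that $e_{\mu\nu}$ is transverse to $k$ on both indices, leaving $k^2e_{\mu\nu}=0$. The lowest-order difference of two perturbiners obeys eq.~\eqref{linear}, so it vanishes if $|P|\geq2$. Thus a perturbiner in synchronous gauge is fixed by its linear terms, which are polarisation tensors transverse to $k_i$ and $v$.

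\subsection{Yang-Mills fields}
\label{sec:YM}

We will use a colour algebra adapted to the momenta. It is generated by translations $\p_\mu$ and by elements $e_i$, $f_i$, with
\begin{equation}
[\p_\mu,\p_\nu]=0,\qquad[\p_\mu,e_i]=k_{i\mu}e_i,\qquad[\p_\mu,f_i]=-k_{i\mu}f_i,\qquad[e_i,f_j]=\delta_{ij}\,k_i\cdot\p.
\label{algebra}
\end{equation}
Let $\g$ be the contragredient Lie algebra with these generators, associated with the symmetric matrix $k_i\cdot k_j$. We need only the following properties~\cite[Theorems 1.2 and 2.2]{Kac}.\footnote{The cited construction assumes linearly independent roots. If the $k_i$ are dependent, add to them independent vectors $c_i$ spanning a null subspace $C$ of an auxiliary space of signature $(N,N)$. This preserves $k_i\cdot k_j$. Apply the construction, restrict the Cartan subalgebra to $C^\perp$, and divide by the central subspace $C$.} There is a decomposition
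\begin{equation}
\g=\n_-\oplus\mathfrak p\oplus\n_+,
\end{equation}
where $\mathfrak p$ is spanned by the $\p_\mu$, and $\n_+$ and $\n_-$ are generated by the $e_i$ and $f_i$ respectively. We write $\pi_\pm$ for the projections onto $\n_\pm$. The algebra is graded by $\mathbb Z^N$, with $e_i$ and $f_i$ having opposite unit degrees. It has a non-degenerate invariant symmetric form, which pairs only opposite degrees and satisfies
\begin{equation}
\la\p_\mu,\p_\nu\ra=\eta_{\mu\nu},\qquad\quad\la e_i,f_j\ra=\delta_{ij}.
\end{equation}
Finally, $\sigma:(e_i,f_i,\p_\mu)\mapsto(f_i,e_i,-\p_\mu)$ is an automorphism that preserves the form.

Now factorise $\tau_i=t_i\tilde t_i$, where $t_i^2=\tilde t_i^2=0$, $\partial_\mu t_i=k_{i\mu}t_i$, and $\tilde t_i$ is constant. From here on, all linear spaces have coefficients polynomial in the $t_i$ and $\tilde t_i$. A Yang-Mills perturbiner is a sum $A_\mu=\sum_PA_{\mu,P}$, in which $A_{\mu,P}$ is $t_P$ times a combination of nested commutators containing each $e_i$, $i\in P$, once.

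We assign to $t_i$ the degree of $f_i$, and to $\tilde t_i$ that of $e_i$, and call an object {\it neutral} if its total degree is zero. A neutral scalar is a polynomial in the $\tau_i$. On a neutral object that does not involve the $\tilde t_i$, such as $A_\mu$, the derivative $\partial_\mu$ acts as the commutator with $\p_\mu$. The Yang-Mills equations, with the coupling absorbed into $A_\mu$, therefore become algebraic:
\begin{equation}
\D_\mu\equiv\p_\mu+A_\mu,\qquad\quad F_{\mu\nu}=[\D_\mu,\D_\nu],\qquad\quad[\D^\mu,F_{\mu\nu}]=0.
\label{YM}
\end{equation}
The linear terms are $A_{\mu,i}=t_i\,\epsilon_{i\mu}e_i$, with $k_i\cdot\epsilon_i=0$. At higher orders, eq.~\eqref{YM} equates $k_P^2A_{\mu,P}-k_{P\mu}\,k_P\cdot A_P$ to a conserved current built from lower orders. This is the Berends-Giele recursion~\cite{BG}. By eq.~\eqref{generic} it has a unique solution in Lorenz gauge, and also in axial gauge if $v\cdot\epsilon_i=0$. Since $A_\mu$ and $F_{\mu\nu}$ lie in $\n_+$, we have
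\begin{equation}
\la\D_\mu,\D_\nu\ra=\eta_{\mu\nu},\qquad\quad\la\D_\mu,\n_+\ra=0,\qquad\quad\la\D_\mu,F_{\nu\rho}\ra=0.
\label{DD}
\end{equation}

For the second copy, take a solution $A'_\mu$ with the same momenta and with polarisations $\tilde\epsilon_i$. Replace $t_i$ by $\tilde t_i$, and set $\tilde A_\mu=-\sigma A'_\mu\in\n_-$. Then $\tilde\D_\mu=\p_\mu+\tilde A_\mu$ is neutral and independent of $x$. It also solves eq.~\eqref{YM}, with field strength $\tilde F_{\mu\nu}=[\tilde\D_\mu,\tilde\D_\nu]$.

\subsection{The fat graviton}

In this language, the fat graviton is the inner product of the two gauge fields:
\begin{equation}
H_{\mu\nu}=-\la A_\mu,\tilde A_\nu\ra=\sum_P(H_P)_{\mu\nu},\qquad\quad
\la A_{\mu,P},\tilde A_{\nu,Q}\ra=-\delta_{PQ}\,(H_P)_{\mu\nu}.
\label{fat}
\end{equation}
Its linear part is $\sum_i\tau_i\,\epsilon_{i\mu}\tilde\epsilon_{i\nu}$. To see that this is the usual double copy, label one element of $P$ by $1$. For an ordering $\rho$ of the others, write $e_{1\rho}=[\ldots[[e_1,e_{\rho_1}],e_{\rho_2}],\ldots]$. Then $A_{\mu,P}=t_P\sum_\rho A_\mu(1\rho)\,e_{1\rho}$, where $A_\mu(1\rho)$ is the colour-ordered current.

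Eq.~\eqref{algebra} gives $[f_j,e_{1\alpha j\beta}]=k_j\cdot(k_1+k_\alpha)\,e_{1\alpha\beta}$. By invariance of the form, $S[\rho|\rho']=\la e_{1\rho},f_{1\rho'}\ra$ therefore obeys $S[\alpha j\beta|\gamma j]=k_j\cdot(k_1+k_\alpha)\,S[\alpha\beta|\gamma]$. This is the recursion that defines the KLT kernel~\cite{kernel}.

The inverse of the KLT kernel is the matrix of biadjoint scalar currents~\cite{Mafra,FMM}. In our notation, this says that $\sum_\Gamma e_\Gamma\la f_\Gamma,\cdot\,\ra/s_\Gamma$ is the identity on the span of the $e_{1\rho}$. Here $\Gamma$ runs over rooted cubic trees with leaves $P$, the elements $e_\Gamma$ and $f_\Gamma$ are the corresponding nested commutators, and $s_\Gamma$ is the product of the invariants $s_Q$ on the internal and root edges. Hence $A_{\mu,P}=t_P\sum_\Gamma n_\mu(\Gamma)\,e_\Gamma/s_\Gamma$, with numerators $t_P\,n_\mu(\Gamma)=\la A_\mu,f_\Gamma\ra$ that obey the Jacobi identities. We conclude that
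\begin{equation}
(H_P)_{\mu\nu}=\tau_P\sum_{\rho,\rho'}A_\mu(1\rho)\,S[\rho|\rho']\,A'_\nu(1\rho')
=\tau_P\sum_\Gamma\frac{n_\mu(\Gamma)\,n'_\nu(\Gamma)}{s_\Gamma}.
\label{KLTform}
\end{equation}
The first expression is the off-shell KLT product of refs.~\cite{MS,CKL}, and the second is the BCJ prescription. In Lorenz gauge, for example,
\begin{equation}
n_\mu([1,2])=(\epsilon_2\cdot k_1)\,\epsilon_{1\mu}-(\epsilon_1\cdot k_2)\,\epsilon_{2\mu}-\tfrac12(\epsilon_1\cdot\epsilon_2)(k_1-k_2)_\mu,
\label{n12}
\end{equation}
and eq.~\eqref{KLTform} gives the squared three-gluon vertex of ref.~\cite{Luna}. The derivation below uses only the definition~\eqref{fat}.

\section{Null subalgebras from Yang-Mills fields}
\label{sec:null}

When the gauge field vanishes, $\n_-$ is a null subalgebra orthogonal to every $\D_\mu$. In this section we show that such a subalgebra persists for any Yang-Mills perturbiner. More precisely, there is a neutral linear map $K:\n_-\to\n_+$, depending only on the $t_i$, such that the elements
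\begin{equation}
\ell(y)=y-\p_a\la A^a,y\ra+Ky,\qquad\quad y\in\n_-,
\label{graph}
\end{equation}
form a space $L$ with
\begin{equation}
\la L,\D_a\ra=0,\qquad\quad\la L,L\ra=0,\qquad\quad[L,L]\subset L.
\label{Lprops}
\end{equation}
Indices $a,b,\ldots$ are Lorentz indices, always contracted with $\eta_{ab}$.

\subsection{Axial gauge}

The first condition in eq.~\eqref{Lprops} holds for any $K$. The second reads $K+K^T=-A_a\la A^a,\cdot\,\ra$, where the transpose is taken with respect to the invariant form. In the gauge $A_v=0$, we solve it by
\begin{equation}
K=-\sum_{P,Q}\frac{\omega_Q}{\omega_P+\omega_Q}\,A_{a,P}\,\la A^a_Q,\cdot\,\ra,
\qquad\text{so that}\qquad
\partial_vK=-A_a\la\partial_vA^a,\cdot\,\ra.
\label{Kaxial}
\end{equation}
The sum is over disjoint sets, since $t_i^2=0$, and so no denominator vanishes.

Let $V$ be the span of the $\D_a$. Then $V\oplus\n_+=\mathfrak p\oplus\n_+$, and
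\begin{equation}
\g=L\oplus V\oplus\n_+.
\label{split1}
\end{equation}
By eq.~\eqref{DD}, the $V$ component of an element $X$ is $\D^b\la\D_b,X\ra$. An element of $\n_+$ orthogonal to $L$ is orthogonal to $\n_-$, and hence vanishes. It follows that
\begin{equation}
L^\perp=L\oplus V,\qquad\quad(L\oplus V)^\perp=L.
\label{perp}
\end{equation}
To prove that $L$ closes, it is therefore enough to show that $[L,L]$ is orthogonal to both $V$ and $L$.

\subsection{Closure from the Yang-Mills equations}

Let $\Pi=\ell\circ\pi_-$ be the projection onto $L$ in eq.~\eqref{split1}. We define the following neutral operators on $\g$:
\begin{equation}
w_\mu=\D^b\la F_{b\mu},\cdot\,\ra,\qquad\quad Z_\mu=[\ad\D_\mu,\Pi]-w_\mu.
\label{Zdef}
\end{equation}
Both terms of $Z_\mu$ annihilate the subalgebra $\mathfrak p\oplus\n_+$. For $X\in L$, we have
\begin{equation}
Z_\mu X=(1-\Pi)[\D_\mu,X]-\D^b\la\D_b,[\D_\mu,X]\ra,
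\label{ZX}
\end{equation}
which is the $\n_+$ component of $[\D_\mu,X]$ in eq.~\eqref{split1}. We will show that $Z_\mu$ solves the linearised Yang-Mills equations, and that this forces it to vanish.

For $u_\mu$ valued in any representation of $\g$, with the action denoted by a dot, the linearisation of eq.~\eqref{YM} is
\begin{equation}
(\mathbb L u)_\mu\equiv\D^a\cdot\D_a\cdot u_\mu-\D_\mu\cdot\D^a\cdot u_a-2F_{a\mu}\cdot u^a=0.
\label{linYM}
\end{equation}
We apply this to operators on $\g$, on which $\g$ acts by commutators. The first term of $Z_\mu$ is $\D_\mu\cdot\Pi$. This is pure gauge, and $\mathbb L$ maps it to $[\D^a,F_{a\mu}]\cdot\Pi=0$.

Since the form is invariant, we may treat the second term as the tensor $w_\mu=\D^b\otimes F_{b\mu}$. The Bianchi identity and eq.~\eqref{YM} give
\begin{equation}
\D_a\cdot F_{b\mu}-\D_b\cdot F_{a\mu}=-\D_\mu\cdot F_{ab},\qquad\quad
\D^a\cdot\D_a\cdot F_{b\mu}=2[F^a{}_b,F_{a\mu}].
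\end{equation}
Using these with the Leibniz rule and eq.~\eqref{YM}, we find
\begin{align}
\D^a\cdot w_a&=-F^{ab}\otimes F_{ab},\notag\\
\D^a\cdot\D_a\cdot w_\mu&=-F^{ab}\otimes(\D_\mu\cdot F_{ab})+2\,\D^b\otimes[F^a{}_b,F_{a\mu}],\\
2F_{a\mu}\cdot w^a&=(\D_\mu\cdot F_{ab})\otimes F^{ab}+2\,\D^b\otimes[F^a{}_b,F_{a\mu}].\notag
\end{align}
These terms cancel in eq.~\eqref{linYM}. Thus $\mathbb Lw=0$, and so $\mathbb LZ=0$.

Next, $Z_\mu$ is itself in axial gauge. Indeed, $\D_v=\p_v$ and $F_{va}=\partial_vA_a$, so eqs.~\eqref{graph} and~\eqref{Kaxial} give
\begin{equation}
[\ad\p_v,\Pi]=\partial_v\Pi=-\D_a\la\partial_vA^a,\cdot\,\ra=w_v.
\label{Zv}
\end{equation}

Now expand $Z_\mu$ in the monomials $t_P$. The coefficient $Z_{\mu,P}$ raises the total number of $e$'s minus $f$'s by $|P|$. It annihilates $\mathfrak p\oplus\n_+$ and takes $\n_-$ to $\n_+$, so it can be non-zero only if $|P|\geq2$. Suppose that $P$ is a smallest set with $Z_{\mu,P}\neq0$. The coefficient of $t_P$ in $\mathbb LZ=0$ is then
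\begin{equation}
k_P^2\,Z_{\mu,P}-k_{P\mu}\,k_P\cdot Z_P=0.
\end{equation}
Contracting with $v^\mu$ and using $Z_v=0$ gives $k_P\cdot Z_P=0$. Since $k_P^2\neq0$, we get $Z_{\mu,P}=0$, a contradiction. We have therefore shown that
\begin{equation}
[\ad\D_\mu,\Pi]=\D^b\la F_{b\mu},\cdot\,\ra.
\label{key}
\end{equation}
By eq.~\eqref{ZX}, this means that $[\D_\mu,L]\subset L^\perp$. Equivalently, $[L,L]$ is orthogonal to $V$.

It remains to consider $c(y_1,y_2,y_3)=\la\ell(y_1),[\ell(y_2),\ell(y_3)]\ra$, for nested commutators $y_j$ of the $f_i$. As $\ell$ is neutral, $c$ vanishes unless the $y_j$ together contain each $f_i$ of some set $P$ exactly once. By eq.~\eqref{Zv}, $[\p_v,\ell(y)]$ differs from $\ell([\p_v,y])$ by an element of $V$, which we now know to be orthogonal to $[L,L]$. Invariance of the form under $\ad\p_v$ then gives
\begin{equation}
0=c([\p_v,y_1],y_2,y_3)+c(y_1,[\p_v,y_2],y_3)+c(y_1,y_2,[\p_v,y_3])=-\omega_P\,c(y_1,y_2,y_3).
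\end{equation}
Hence $c=0$, and $[L,L]$ is also orthogonal to $L$. This proves eq.~\eqref{Lprops} in axial gauge.

\subsection{General gauges}

Any Yang-Mills perturbiner is related to one in axial gauge by a transformation $e^{\ad\xi}$, with $\xi\in\n_+$ neutral. One finds $\xi$ order by order, using $\omega_P\neq0$. This automorphism preserves the form and the subalgebra $\mathfrak p\oplus\n_+$. It therefore carries $L$ to another complement of that subalgebra, which obeys eqs.~\eqref{Lprops} and~\eqref{key} for the transformed field. Orthogonality to $\D_a$ puts this complement in the form~\eqref{graph}. Thus $L$ exists in every gauge.

One need not know $\xi$ to compute $K$. Contract eq.~\eqref{key} with $v^\mu$, apply it to $y\in\n_-$, and project with $\pi_+$. The result is
\begin{equation}
(\partial_vK)\,y=A^b\la F_{bv},y\ra-\partial_bA_v\,\la A^b,y\ra-\pi_+[A_v,y]-[A_v,Ky]+K\pi_-[A_v,y].
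\label{Krec}
\end{equation}
This linear recursion fixes $K$ in terms of the gauge field. At the lowest order, $t_1t_2$, it reads
\begin{equation}
(\omega_1+\omega_2)\la f_1,Kf_2\ra=t_1t_2\left[(\epsilon_1\cdot k_2)\,\epsilon_{2v}-(\epsilon_2\cdot k_1)\,\epsilon_{1v}-\omega_2\,\epsilon_1\cdot\epsilon_2+n_v([1,2])\right].
\end{equation}
Inserting eq.~\eqref{n12}, we obtain
\begin{equation}
K=-\tfrac12A_a\la A^a,\cdot\,\ra+{\cal O}(t^3)\qquad\text{in Lorenz gauge.}
\label{KLorenz}
\end{equation}

Applying $\sigma$ to the subalgebra of the second solution gives a null subalgebra $\tilde L$, orthogonal to the span $\tilde V$ of the $\tilde\D_a$. Its elements are $\tilde\ell(z)=z-\p_a\la\tilde A^a,z\ra+\tilde Kz$, with $z\in\n_+$ and $\tilde K:\n_+\to\n_-$. In axial and Lorenz gauge, $\tilde K$ is given by the expressions for $K$ with $A$ replaced by $\tilde A$.

\section{Spacetimes from null subalgebras}
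\label{sec:geometry}

We now build a spacetime from $L$ and $\tilde L$, allowing any gauge for the two Yang-Mills fields. The definitions are modelled on the target space of a null-gauged Wess-Zumino-Witten model~\cite{KT}. Since $\g$ is infinite-dimensional, we do not rely on results about such models, and verify the field equations directly.

\subsection{The metric and two-form}

A linear map that equals the identity at $t_i=\tilde t_i=0$ is inverted by a finite geometric series. The triangular decomposition of $\g$ therefore deforms to $\g=L\oplus V\oplus\tilde L=L\oplus\tilde V\oplus\tilde L$. Using eq.~\eqref{perp} and its counterpart for $\tilde L$, we see that there are unique elements
\begin{equation}
E_a\in\D_a+L,\qquad\quad\tilde E_a\in\tilde\D_a+\tilde L
\end{equation}
lying in $W\equiv L^\perp\cap\tilde L^\perp$. Each set is an orthonormal basis of $W$. Moreover,
\begin{equation}
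\g=W\oplus L\oplus\tilde L,\qquad\quad L^\perp=W\oplus L,\qquad\quad\tilde L^\perp=W\oplus\tilde L.
\label{split2}
\end{equation}
We write $\pi_W$, $\pi_L$ and $\pi_{\tilde L}$ for the projections in eq.~\eqref{split2}. The last two are transposes of each other. We will often use $[L,L^\perp]\subset L^\perp$, which follows from the closure of $L$.

Decompose the one-form $\p=\p_\mu dx^\mu$ as
\begin{equation}
\p=\theta+\alpha+\tilde\alpha,\qquad\quad\theta_\mu\in W,\quad\alpha_\mu\in L,\quad\tilde\alpha_\mu\in\tilde L,
\end{equation}
and define
\begin{equation}
g_{\mu\nu}=\la\theta_\mu,\theta_\nu\ra,\qquad\quad
B_{\mu\nu}=\la\alpha_\mu,\tilde\alpha_\nu\ra-\la\alpha_\nu,\tilde\alpha_\mu\ra.
\label{gB}
\end{equation}
These are neutral, and so are polynomials in the $\tau_i$. At zeroth order $\theta=\p$. Thus $\theta$ is invertible, and we use it to identify tangent vectors with elements of $W$. Expanding $\eta_{\mu\nu}=\la\p_\mu,\p_\nu\ra$, we also find
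\begin{equation}
g_{\mu\nu}+B_{\mu\nu}=\eta_{\mu\nu}-2\la\tilde\alpha_\mu,\alpha_\nu\ra=\eta_{\mu\nu}-2\la\p_\mu,\alpha_\nu\ra.
\label{gplusB}
\end{equation}

\subsection{Torsion and curvature}

Consider two connections on $\g$-valued functions,
\begin{equation}
\dd^+=d-\ad\p+\ad\alpha,\qquad\quad\dd^-=d-\ad\tilde\alpha=\dd^++\ad\theta.
\label{connections}
\end{equation}
Both preserve the invariant form. The operator $d-\ad\p$ commutes with $\Pi$, and $L$ is a subalgebra, so $\dd^+$ preserves $L$ and $L^\perp$. Similarly, $\dd^-$ preserves the constant subalgebra $\tilde L$ and the space $\tilde L^\perp$. The two curvatures are
\begin{equation}
{\cal F}^+=d\alpha-[\p\wedge\alpha]+\tfrac12[\alpha\wedge\alpha]\in L,\qquad\quad
{\cal F}^-=-d\tilde\alpha+\tfrac12[\tilde\alpha\wedge\tilde\alpha]\in\tilde L.
\label{curvs}
\end{equation}
By eq.~\eqref{connections}, they are related by
\begin{equation}
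{\cal F}^+-{\cal F}^-=-\dd^-\theta+\tfrac12[\theta\wedge\theta]=-\dd^+\theta-\tfrac12[\theta\wedge\theta].
\end{equation}
Here $\dd^-\theta\in W\oplus\tilde L$ and $\dd^+\theta\in W\oplus L$. Taking components in eq.~\eqref{split2} gives
\begin{equation}
{\cal F}^+=\tfrac12\pi_L[\theta\wedge\theta],\qquad
{\cal F}^-=\tfrac12\pi_{\tilde L}[\theta\wedge\theta],\qquad
\pi_W\dd^\pm\theta=\mp\tfrac12\pi_W[\theta\wedge\theta].
\label{structure}
\end{equation}
The last relation shows that the metric connections $\nabla^\pm=\pi_W\dd^\pm$ on $W$ have totally antisymmetric torsion $\pm T$, where
\begin{equation}
T_{\mu\nu\rho}=-\la[\theta_\mu,\theta_\nu],\theta_\rho\ra.
\end{equation}

Let us check that $T=dB$. For $\g$-valued one-forms, the three-form $(a,b,c)=\la[a\wedge b]\wedge c\ra$ is symmetric in its arguments. Differentiating $B=\la\alpha\wedge\tilde\alpha\ra$ with the help of eqs.~\eqref{curvs} and~\eqref{structure} gives
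\begin{equation}
dB=\tfrac12(\theta,\theta,\alpha)+\tfrac12(\theta,\theta,\tilde\alpha)+(\theta,\alpha,\tilde\alpha)+\tfrac12(\alpha,\alpha,\tilde\alpha)+\tfrac12(\alpha,\tilde\alpha,\tilde\alpha).
\end{equation}
The terms $(\alpha,\alpha,\theta)$ and $(\alpha,\alpha,\alpha)$ vanish because $[L,L]\subset L$, and likewise for $\tilde\alpha$. The right-hand side therefore equals $\frac16(\p,\p,\p)-\frac16(\theta,\theta,\theta)$. Translations commute, so $dB=-\frac16(\theta,\theta,\theta)=T$. In particular, $\nabla^+$ is the connection that appears in eq.~\eqref{eomplus}.

Since $\nabla^+$ is the connection induced by $\dd^+$ on $L^\perp/L\cong W$, its curvature is the induced action of ${\cal F}^+$. The same holds for $\nabla^-$ and ${\cal F}^-$. Writing $R^\pm(X,Y,Z,U)=\la R^\pm(X,Y)Z,U\ra$ for elements of $W$, we obtain
\begin{equation}
R^+(X,Y,Z,U)=\la\pi_L[X,Y],[Z,U]\ra=R^-(Z,U,X,Y).
\label{Riemann}
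\end{equation}
The Ricci tensors are then
\begin{equation}
R^+(Y,Z)=\la\pi_L[E^b,Y],[Z,E_b]\ra=R^-(Z,Y).
\label{Ricci}
\end{equation}
Note also that $[E_a,E_b]-F_{ab}\in L^\perp$, and that $[\tilde E_c,\tilde E_d]-\tilde F_{cd}\in\tilde L^\perp$. Hence eq.~\eqref{Riemann} can be written as
\begin{equation}
R^+(\tilde E_c,\tilde E_d,E_a,E_b)=\la F_{ab},\pi_L\tilde F_{cd}\ra.
\label{FF}
\end{equation}
This is an all-order form of the statement, known for linearised fields~\cite{MNOPS}, that the curvature with torsion is a product of two field strengths.

\subsection{The field equations}

Define a one-form $\chi$ by its frame components,
\begin{equation}
\chi_a\equiv\chi(E_a)=\la F_{ab},E^b\ra.
\label{chi}
\end{equation}
We will show that $R^+_{\mu\nu}=\nabla^+_\mu\chi_\nu$, and then that $\chi$ is exact.

The elements $\D_a$ and $F_{ab}$ are annihilated by $d-\ad\p$, so $\dd^+$ acts on them as $\ad\alpha$. Since $[\alpha,\D_a]\in L^\perp$, we may write
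\begin{equation}
[\alpha,\D_a]=\Omega_a{}^c\,\D_c+\beta_a,\qquad\quad\beta_a\in L,\qquad\Omega_{ac}=\la\alpha,F_{ac}\ra=-\Omega_{ca}.
\end{equation}
As $\dd^+$ preserves $L$, it follows that $\nabla^+E_a=\Omega_a{}^cE_c$. The $L$ component of $\dd^+E_a$ follows from eq.~\eqref{connections}, because $\dd^-E_a$ has none. Thus
\begin{equation}
\dd^+E_a=\Omega_a{}^cE_c-\pi_L[\theta,E_a].
\end{equation}
For the field strength, the Jacobi identity gives
\begin{equation}
\dd^+F_{ab}=\Omega_a{}^cF_{cb}+\Omega_b{}^cF_{ac}+[\beta_a,\D_b]+[\D_a,\beta_b].
\end{equation}
The last two terms lie in $L^\perp$, so when pairing them with $E^b$ we may replace $E^b$ by $\D^b$. Both pairings vanish:
\begin{align}
\la[\beta_a,\D_b],\D^b\ra&=\la\beta_a,[\D_b,\D^b]\ra=0,\notag\\
\la[\D_a,\beta_b],\D^b\ra&=-\la\beta_b,F_a{}^b\ra=-\la[\alpha,\D_b],F_a{}^b\ra=-\la\alpha,[\D_b,F_a{}^b]\ra=0.
\end{align}
The second line uses eq.~\eqref{DD} and then the Yang-Mills equation. Differentiating eq.~\eqref{chi}, the rotations of the contracted index $b$ cancel, and we are left with
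\begin{equation}
d\chi_a-\Omega_a{}^c\chi_c=-\la F_{ab},\pi_L[\theta,E^b]\ra=\la\pi_L[E^b,\theta],[E_a,E_b]\ra.
\end{equation}
Comparison with eq.~\eqref{Ricci} gives $\nabla^+_\mu\chi_\nu=R^+_{\mu\nu}$.

The same steps apply to the second gauge field, with $(\D,L,\dd^+,\alpha,\theta)$ replaced by $(\tilde\D,\tilde L,\dd^-,-\tilde\alpha,-\theta)$. They give $\nabla^-_\mu\tilde\chi_\nu=R^-_{\mu\nu}$, where $\tilde\chi(\tilde E_a)=-\la\tilde F_{ab},\tilde E^b\ra$. By eq.~\eqref{Ricci}, therefore,
\begin{equation}
\nabla^+_\mu\chi_\nu=\nabla^-_\nu\tilde\chi_\mu.
\label{chichi}
\end{equation}
The symmetric part of this equation says that $I=\chi-\tilde\chi$ is a Killing form. It is a polynomial in the $\tau_i$ with no constant term. Its lowest non-zero coefficient would obey $k_{P(\mu}I_{\nu),P}=0$, which is impossible for $k_P\neq0$. Hence $\tilde\chi=\chi$.

The torsion terms in eq.~\eqref{chichi} now cancel, leaving $d\chi=0$. Each coefficient $\chi_{\mu,P}$ is thus proportional to $k_{P\mu}$. There is then a unique polynomial $\Phi$ with no constant term such that
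\begin{equation}
-2\,\partial_\mu\Phi=\chi_\mu=\la\p_\mu,E^a\ra\,\la F_{ab},E^b\ra.
\label{Phidef}
\end{equation}
With this dilaton, eq.~\eqref{eomplus} holds. The left-hand side of eq.~\eqref{eomPhi} is consequently constant. It is also a polynomial in the $\tau_i$ with no constant term, so it vanishes. We conclude that eqs.~\eqref{gB} and~\eqref{Phidef} solve all the equations of ${\cal N}=0$ supergravity, for any two Yang-Mills perturbiners with the same generic momenta.

\section{Skinny fields from the fat graviton}
\label{sec:skinny}

It remains to express the solution in terms of $H_{\mu\nu}$. In axial gauge, all reference to the algebra $\g$ will disappear.

\subsection{The series for the metric and two-form}

To evaluate eq.~\eqref{gplusB}, write $\alpha_\nu=-\ell(y_\nu)$. The element $y_\nu\in\n_-$ is fixed by requiring $\p_\nu+\ell(y_\nu)=\theta_\nu+\tilde\alpha_\nu$ to be orthogonal to $\tilde L$. Let $M_{a\nu}=-\la A_a,y_\nu\ra$, so that $g+B=1+2M$. For any $z\in\n_+$, we have
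\begin{equation}
\la\p_\nu+\ell(y_\nu),\tilde\ell(z)\ra=\big\la(1+\tilde K^TK)\,y_\nu-\tilde A^b(1+M)_{b\nu}\,,\,z\big\ra.
\end{equation}
Setting this to zero gives $y_\nu=(1+\tilde K^TK)^{-1}\tilde A^b(1+M)_{b\nu}$. Pairing with $A_a$, we find $M=m(1+M)$, where
\begin{equation}
m_{ab}=-\big\la A_a,(1+\tilde K^TK)^{-1}\tilde A_b\big\ra.
\label{mgeneral}
\end{equation}
Hence $M=m(1-m)^{-1}$ and $g+B=(1+m)(1-m)^{-1}$. This is the first relation in eq.~\eqref{main}. With $m$ given by eq.~\eqref{mgeneral}, it holds in any gauge.

In axial gauge, we expand the inverse and substitute eq.~\eqref{Kaxial}. The term $(-\tilde K^TK)^n$ contains $2n+1$ inner products of an $A$ with an $\tilde A$. By eq.~\eqref{fat}, these give $-H_{P_1}$, $-H^T_{P_2}$, $-H_{P_3}$ and so on, in turn. The $j$th factor of $\tilde K^T$ supplies $-\omega_{2j-1}/(\omega_{2j-1}+\omega_{2j})$, and the $j$th factor of $K$ supplies $-\omega_{2j+1}/(\omega_{2j}+\omega_{2j+1})$. The overall sign is $(-1)^n$, and we arrive at eq.~\eqref{mainm}. The sums there run over disjoint sets $P_j$.

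\subsection{The determinant for the dilaton}

In axial gauge $\p_v=\D_v=\tilde\D_v$, so this element lies in $W$ and equals both $\theta_v$ and $E_v$. Thus $-2\partial_v\Phi=\la F_{vb},E^b\ra$.

We also need the derivative of the volume element. Write $E^b=e^{b\mu}\theta_\mu$. Since $\partial_v\tilde\alpha_\mu\in\tilde L$ and $\partial_v\alpha_\mu-[\p_v,\alpha_\mu]\in L$, we have
\begin{equation}
\partial_v\log\sqrt{-g}=g^{\mu\nu}\la\partial_v\theta_\mu,\theta_\nu\ra
=e^{b\mu}\la\alpha_\mu,[\p_v,E_b]\ra=e^{b\mu}\la\alpha_\mu,F_{vb}\ra.
\end{equation}
Adding the two derivatives gives
\begin{equation}
\partial_v\log\left(\sqrt{-g}\,e^{-2\Phi}\right)=\la\partial_vA_b,X^b\ra,\qquad\quad
X^b\equiv E^b+e^{b\mu}\alpha_\mu=e^{b\mu}(\p_\mu-\tilde\alpha_\mu).
\end{equation}
Let $y^b=\pi_-X^b$ and $z^b=\pi_+X^b$. The first expression for $X^b$ lies in $\D^b+L$, so $z^b=A^b+Ky^b$. The second lies in $\mathfrak p+\tilde L$, so $y^b=\tilde Kz^b$. Solving for $y^b$ and using eq.~\eqref{Kaxial}, we find
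\begin{equation}
\partial_v\log\left(\sqrt{-g}\,e^{-2\Phi}\right)
=\big\la\partial_vA_b,(1-\tilde KK)^{-1}\tilde KA^b\big\ra
=-\operatorname{Tr}\left[(1-\tilde KK)^{-1}\tilde K\,\partial_vK\right].
\end{equation}
The trace over $\n_-$ is well defined, because $K$ has finite rank. As $\tilde K$ is constant, the right-hand side is $\partial_v\operatorname{Tr}\log(1-\tilde KK)$. The operator $\partial_v$ is invertible on polynomials in the $\tau_i$ with no constant term, and so
\begin{equation}
\sqrt{-g}\,e^{-2\Phi}=\det(1-\tilde KK).
\end{equation}
Finally, $\operatorname{Tr}(\tilde KK)^n$ is a closed chain of $2n$ inner products~\eqref{fat}, joined by factors $-\omega_{j+1}/(\omega_j+\omega_{j+1})$. The signs cancel in pairs, and expanding the logarithm gives eq.~\eqref{mainDelta}.

\subsection{The transformation function}

We have now shown that eqs.~(\ref{main}--\ref{mainDelta}) give a solution. Let us see that they give all solutions with generic momenta. In axial gauge, $H_{\mu\nu}$ is transverse to $v$ on both indices, and hence so is $m_{\mu\nu}$. The solution is therefore in synchronous gauge, with linear polarisation tensors $2\epsilon_{i\mu}\tilde\epsilon_{i\nu}$.

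The coefficient of $\tau_P$ in each field equation is linear in $\epsilon_i\otimes\tilde\epsilon_i$ for every $i\in P$. These products span the tensors transverse to $k_i$ and $v$. The result thus extends to arbitrary polarisation tensors, with $H_P$ extended by linearity. By the uniqueness shown in section~\ref{sec:sugra}, every supergravity perturbiner obeying eq.~\eqref{generic} is gauge equivalent to one of these solutions.

Together with the dictionary~\eqref{dictionary}, this fixes the relation between fat and skinny fields at every order, which is the role of the transformation function of ref.~\cite{Luna}. The first terms are
\begin{align}
g+B&=1+2H+2H^2+2H^3-2\sum_{P_1,P_2,P_3}\frac{\omega_1\,\omega_3\;H_{P_1}H_{P_2}^TH_{P_3}}{(\omega_1+\omega_2)(\omega_2+\omega_3)}+{\cal O}(H^4),\notag\\
\log\Delta&=-\sum_{P_1,P_2}\frac{\omega_1\,\omega_2}{(\omega_1+\omega_2)^2}\tr\left(H_{P_1}H_{P_2}^T\right)+{\cal O}(H^4).
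\end{align}
Since $m=H+{\cal O}(H^3)$, the map can also be inverted by iteration.

In Lorenz gauge, eqs.~\eqref{KLorenz} and~\eqref{mgeneral} give the algebraic relation
\begin{equation}
m=H-\tfrac14HH^TH+{\cal O}(\tau^4),
\label{mLorenz}
\end{equation}
and higher orders follow from eq.~\eqref{Krec}. The variable $2m$ is a familiar parametrisation of $g+B$ in double field theory~\cite{HHZ}. Its agreement with $2H$ through second order is in line with the cubic double copy of refs.~\cite{DHP,BDH}.

\subsection{Plane waves and the JNW metric}

We close with two checks against exact solutions. The first involves collinear momenta and the second a continuous superposition of waves. They test our formulae outside the setting in which they were derived, and play no part in the derivation.

For a single mode, let $\zeta=k\cdot x$ with $k^2=0$. Take $H=2\operatorname{diag}(q_1,\ldots,q_{D-2})$ in the transverse directions, where $q_j=c_je^{\zeta}$ and the $c_j$ are ordinary numbers. Every ratio $\omega/(\omega+\omega')$ equals $\frac12$, and the series sum to
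\begin{equation}
m_{jj}=\frac{2q_j}{1+q_j^2},\qquad\quad\Delta=\prod_j(1-q_j^2).
\end{equation}
Eq.~\eqref{main} then gives a plane wave in Rosen coordinates:
\begin{equation}
g_{jj}=a_j^2,\qquad\quad a_j=\frac{1+q_j}{1-q_j},\qquad\quad\Phi=-\sum_j\log(1-q_j).
\end{equation}
The only non-trivial field equation for such a wave is $\sum_ja_j''/a_j=2\Phi''$, where a prime denotes $d/d\zeta$. Both sides equal $\sum_j2q_j/(1-q_j)^2$. This tests both series at every order.

Next consider the point source of ref.~\cite{Luna}, in $D=4$. In any half-space that excludes the source, $1/r$ is a superposition of waves with complex null momenta. Let $U=(\kappa/2)^2M/(4\pi r)$, where $M$ is now the mass. In our normalisation, the three orders of the Lorenz-gauge fat graviton computed in that paper are
\begin{equation}
H_{\mu\nu}=\left(U-\tfrac16U^3\right)u_\mu u_\nu-\tfrac14U^2\,\hat r_\mu\hat r_\nu+{\cal O}(U^4),
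\end{equation}
where $u$ and $\hat r$ are the unit time and radial vectors. The third-order term was not converted to skinny fields there. Eq.~\eqref{mLorenz} gives $m^t{}_t=-U+\frac5{12}U^3$ and $m^r{}_r=-\frac14U^2$. Using $(1+m)/(1-m)=\exp(2m+\frac23m^3+\cdots)$, we find
\begin{equation}
ds^2=-\exp\left(-2U+\tfrac16U^3\right)dt^2+\left(1-\tfrac12U^2\right)dr^2+r^2d\Omega^2+{\cal O}(U^4).
\label{JNWpert}
\end{equation}

The expected spacetime is the Janis-Newman-Winicour (JNW) solution~\cite{JNW} with equal mass and scalar charge~\cite{Luna}. In string frame it reads $ds^2=-f^{\sqrt2}dt^2+d\rho^2+f\rho^2d\Omega^2$, with $f=1-\rho_0/\rho$ and $\rho_0=\sqrt2\,(\kappa/2)^2M/(4\pi)$. In terms of the areal radius $r=\rho\sqrt f$, this is
\begin{equation}
ds^2=-\exp\left(-2\sqrt2\,\operatorname{arcsinh}\frac{U}{\sqrt2}\right)dt^2+\frac{dr^2}{1+\frac12U^2}+r^2d\Omega^2.
\end{equation}
Its expansion agrees with eq.~\eqref{JNWpert}.

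\section{Discussion}
\label{sec:discuss}

We have found the map from the fat graviton to the fields of ${\cal N}=0$ supergravity at all orders in perturbation theory. A vacuum solution can now be constructed in three steps:
\begin{enumerate}
\item Solve the Yang-Mills equations in axial gauge, for each of the two sets of polarisations.
\item Form the fat graviton from eq.~\eqref{KLTform}.
\item Obtain the metric, two-form and dilaton from eqs.~(\ref{main}--\ref{mainDelta}).
\end{enumerate}
No gravitational equation has to be solved. In another Yang-Mills gauge, the last step uses eqs.~\eqref{Krec}, \eqref{Phidef} and~\eqref{mgeneral} in place of the two series.

The double copy of tree amplitudes was not assumed, and it follows as a corollary. In the coefficient of $\tau_P$, the terms nonlinear in $H$ involve only proper subsets of $P$, and have no pole at $s_P=0$. The pole of $g+B$, whose residue gives the amplitude, is therefore that of $2H_P$. Our formulae supply the remaining terms, which the amplitude does not see.

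The result has several limitations. It concerns vacuum solutions as formal series, at momenta obeying eq.~\eqref{generic}. We have not studied convergence, or prescriptions for the poles at $s_P=0$ and $\omega_P=0$ when the kernels are integrated against general data. Dynamical sources are not included. The map relates solutions rather than off-shell actions, and in axial gauge it is non-local along $v$. It thus leaves open the local, covariant construction sought in refs.~\cite{BCDH,BCHK}. The coordinates are also those selected by the double copy, rather than the de Donder coordinates of ref.~\cite{Luna}. If required, the latter are found by solving the linear equation $\partial_\mu(\Delta\,g^{\mu\nu}\partial_\nu X^\rho)=0$.

The subalgebra $L$ may be of independent interest. It is an ordinary Lie algebra, defined for all polarisations in any dimension. It acts on $L^\perp/L$ by the Lorentz transformations $\la\,\cdot\,,F_{ab}\ra$, which recalls the role of the Lorentz algebra in covariant colour-kinematics duality~\cite{CM}. It would be useful to relate $L$ to the kinematic algebras of refs.~\cite{MO,Mansfield,Twists}. For applications to black-hole scattering, the main question is how eq.~\eqref{key} is modified by a colour current.

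\end{document}
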